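# Confining by Winding: The Spatial String Tension of the Monopole Vacua at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal dual Ginzburg-Landau theory of SU(N) gluodynamics is studied on a lattice, with all fluctuations of the monopole and dual gauge fields included. The walls between vacua of different winding around the euclidean time circle are proved to have positive tension. Spatial Wilson loops therefore obey an area law at every nonzero temperature and every coupling, for an essentially arbitrary monopole potential. At weak dual coupling the tension is obtained exactly, with no expansion in the monopole self-interaction. A Casimir inequality between SU(N) and SU(2) holds at all couplings. For bounded monopole fields, the condensate and the static string tension vanish at high temperature while the spatial tension survives.

## 1. Introduction

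The dual Meissner effect [1] explains confinement by a condensate of magnetic monopoles. Its effective description is the dual Ginzburg-Landau (DGL) theory [2], whose thermodynamics was first treated with one-loop potentials [3]. Hofmann [4] proposed instead that the deconfined ground state consists of classical monopole fields winding around the time circle. He estimated $T_c\approx212$ MeV and concluded that a condensate and a string tension persist above $T_c$. In that work the winding is postulated, the monopole fields do not fluctuate, and the tension comes from a mean-field formula.

In simulations, the tension that persists is that of *spatial* Wilson loops [5], and it is carried by monopole trajectories wrapped around the time circle [6]. A dilute gas of independent monopoles gives an area law with the Casimir ratios $k(N-k)$ [7]. This parallels the perturbative tension of the 't Hooft loop [8]. The independence assumption was disputed in Ref. [9], where Hofmann's later effective theory was found to give a perimeter law. Rigorous area laws are known for spatial loops of Wilson's theory at sufficiently high temperature [10], and for three-dimensional U(1) theory at all couplings with the Villain [11] and Wilson [12] actions. These theorems do not cover a fluctuating monopole field, and they do not determine the tension. Here we prove the area law for the DGL theory and compute its tension at weak dual coupling.

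Space is the torus $(\mathbb Z/L\mathbb Z)^3$ with unit spacing. There are $N_t\ge2$ time slices with spacing $1/\xi$, so $T=\xi/N_t$. The weights $\xi_e,\xi_p$ equal $\xi$ on temporal links and plaquettes and $1/\xi$ on spatial ones. The roots $\alpha\in\mathbb R^{N-1}$ have unit length, so that

$$\sum_{\alpha>0}(\alpha\cdot x)^2=\frac N2|x|^2 .\tag{1}$$

We put $P=\{w:\alpha\cdot w\in\mathbb Z\text{ for all }\alpha\}$ and $l(w)=\sum_{\alpha>0}|\alpha\cdot w|$. The $k$-th fundamental weight has $l(w_k)=k(N-k)$.

Each positive root carries a monopole field $\phi_\alpha=r_\alpha e^{i\chi_\alpha}$. With the noncompact dual gauge field $B_e\in\mathbb R^{N-1}$, the theory is

$$Z(\Sigma)=\int dB\,\exp\Big[-\frac1{2g^2}\sum_p\xi_p\,|(dB)_p-2\pi w\Sigma_p|^2\Big]\,\mathcal M(B),\tag{2}$$

$$\mathcal M(B)=\int\prod d\nu(r)\,d\chi\;\exp\Big[-\sum_{\alpha>0}\sum_{e=(x,y)}\xi_e\,|\phi_\alpha(y)-e^{i\alpha\cdot B_e}\phi_\alpha(x)|^2\Big].\tag{3}$$

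A potential $V$ corresponds to $d\nu=e^{-V(r)/\xi}r\,dr$. We allow any measure $\nu$ on $(0,\infty)$ with $0<\int e^{ar^2}d\nu<\infty$ for some $a>0$. This includes the Higgs potential and the London limit. It also includes the potential $\Lambda^6/r^2$ with a wall at $r=\Lambda$ of Ref. [4], with any extra weight on the wall.

The phases may be *free*, that is independent, or *locked*, $\chi_\alpha=\alpha\cdot\chi$ with $\chi\in\mathbb R^{N-1}/2\pi P$. For SU(3), locking is the constraint $\sum_k\arg\phi_k=0$ of Refs. [2,4]. Flat directions of $B$ are regulated by a mass term, which is then removed. This amounts to averaging over them.

The Wilson loop of a charge $w\in P$ is $W=Z(\Sigma)/Z(0)$, where $\Sigma$ marks the plaquettes dual to a spanning surface. For a spatial $R\times R$ loop, $\Sigma=1$ on the $(3,0)$ plaquettes at one time with $x_3=-1$ and $0\le x_1,x_2<R$. We set

$$\sigma_s(w)=-\lim_{R\to\infty}\lim_{L\to\infty}R^{-2}\ln W .$$

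Here $L$ and $R$ run through powers of two, and all statements hold for the upper and lower limits alike. For a static pair at distance $R$, the potential is $-T\ln W$. Finally, let

$$U(\theta)=-\lim_{L\to\infty}L^{-3}\ln\frac{\mathcal M(B_0=\theta/N_t,\ B_i=0)}{\mathcal M(0)} .\tag{4}$$

Thus $TU$ is the exact excess free energy density of the interacting, ungauged monopoles at imaginary chemical potential $iT\theta$. We prove four statements.

**1) Area law.** For all $N,g,\xi,N_t,\nu$ and all $w\ne0$, one has $\sigma_s(w)>0$.

**2) Exact tension.** At fixed $N,\xi,N_t,\nu$,

$$\lim_{g\to0}g\,\sigma_s(w)=d(w)\equiv\inf\int\sqrt{2T\,U(\theta)}\;|d\theta| ,\tag{5}$$

where the infimum is over paths from $0$ to $2\pi w$. For free phases $U=\sum_{\alpha>0}U_*(\alpha\cdot\theta)$, with $U_*$ the function (4) of a single complex field, and

$$d(w)=\frac{2\,l(w)}{\sqrt N}\int_0^{2\pi}\sqrt{T\,U_*(\vartheta)}\,d\vartheta .\tag{6}$$

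For locked phases the right side of (6) is a lower bound on $d(w)$.

**3) Casimir inequality.** For every $g$ and every surface,

$$W_{SU(N)}(w;g)\le\prod_{\alpha>0}W_{SU(2)}\big(\alpha\cdot w;\,g\sqrt{N/2}\big).\tag{7}$$

**4) Deconfinement.** Let $\nu$ be supported in $r\le\Lambda$. There is an absolute constant $c_0$ such that, for $T\ge c_0N(N-1)\Lambda^2$ and every $g$, the static potential is bounded and the monopole two-point function decays exponentially.

Section 2 identifies the winding vacua and derives the correlation inequality used throughout. Section 3 proves 3) and 4), which bound the deconfinement temperature. Section 4 proves 1) and 2) and evaluates the tension in closed form. Section 5 discusses the results and their limits.

## 2. Winding vacua and their free energy

Let $\theta(\mathbf x)=\sum_\tau B_0(\mathbf x,\tau)$ be the dual holonomy. For $w\in P$ the action is invariant under

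$$\chi_\alpha\to\chi_\alpha+2\pi\,\alpha\cdot w\,\tau/N_t,\qquad B_0\to B_0+2\pi w/N_t .$$

For SU(3), the winding sets $(n_1,n_2,n_3)$ of Ref. [4] are the points of $P$, with $n_k=\vec\varepsilon_k\cdot w$ for the three monopole charges $\vec\varepsilon_k$. The label $l$ used there is $l(w)$.

Once $B_0$ is dynamical these vacua are degenerate. The energy gap of Ref. [4] arises from holding $\theta=0$ fixed. That is not a stationary point, since the set $(2,-1,-1)$ has a charge density proportional to $\Lambda^3\sum_k\vec\varepsilon_k\,\mathrm{sgn}\,n_k=2\Lambda^3\vec\varepsilon_1$. The winding does matter where it changes. By (2), $\theta$ shifts by $2\pi w$ across the surface of a spatial loop, so $\sigma_s$ is the tension of a wall between winding vacua.

Our main tool is a version of the inequalities of Ginibre and of Messager, Miracle-Solé and Pfister [13]. Such inequalities were applied to abelian Higgs models in Ref. [14]. Consider real variables $X$, angles $\chi$ and moduli $r_j$ with a product measure, and the weight

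$$\exp\Big[-\tfrac12Q(X,s)+\sum_i\kappa_i\,\rho_i(r)\cos\lambda_i(X,\chi,s)\Big].$$

The variable $s\in\{0,1\}$ switches on the source, and $Q$ is a nonnegative quadratic form in $(X,s)$ jointly. The $\lambda_i$ are linear forms with integer coefficients of $\chi$, the $\rho_i$ are monomials, and $\kappa_i\ge0$. We assume that the weight has finite moments when the cosines are replaced by 1, as is the case for the regulated theory (2). Let $W$ be the ratio of the integrals at $s=1$ and $s=0$.

**Lemma 1.** (a) $W$ does not increase when a $\kappa_i$ is increased or $Q$ is replaced by a larger form. (b) The mean of a monomial in the moduli does not increase when the $\kappa_i$ are lowered and the source is switched on.

*Proof.* Take one copy with $s=0$, moduli $r$ and couplings $\kappa_i$. Take another with $s=1$, moduli $r'$ and couplings $\kappa_i'\le\kappa_i$. Write their variables $(X,\chi,s)$ as $y-y'$ and $y+y'$, where $y$ and $y'$ have $s$-component $1/2$. This preserves Lebesgue and Haar measure up to a constant. Then $Q(y-y')+Q(y+y')=2Q(y)+2Q(y')$, and

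$$\lambda(y+y')^2-\lambda(y-y')^2=4\lambda(y)\lambda(y'),\tag{8}$$

$$\begin{aligned}\kappa\rho\cos\lambda(y-y')\pm\kappa'\rho'\cos\lambda(y+y')={}&(\kappa\rho\pm\kappa'\rho')\cos\lambda(y)\cos\lambda(y')\\&+(\kappa\rho\mp\kappa'\rho')\sin\lambda(y)\sin\lambda(y').\end{aligned}\tag{9}$$

The factors $\kappa\rho\pm\kappa'\rho'$ are polynomials with nonnegative coefficients in $r_j+r_j'$ and $r_j-r_j'$. Every monomial in these variables has a nonnegative integral, because odd powers of $r_j-r_j'$ integrate to zero.

Now expand the doubled weight by the upper sign of (9). The series converges absolutely, since the moduli of the two terms on the right add up to at most $\kappa\rho+\kappa'\rho'$. The integral of (8), of (9), or of $\rho-\rho'$ becomes a sum of nonnegative numbers times squares $(\int f(y)dy)^2$.

The last case is (b). For $\kappa'=\kappa$, the first two cases show that $W$ is nonincreasing under $Q\to Q+t\lambda^2$ and in each $\kappa_i$. Every nonnegative form is a sum of squares, so (a) follows. ∎

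Three operations can therefore only increase $W$:

- lowering $Q$;
- *cutting* a link, which means deleting its hopping terms $2\xi_err\cos(\cdot)$;
- unlocking the phases, since locking is the limit $\kappa\to\infty$ of terms $\kappa\cos(\chi_\alpha+\chi_\beta-\chi_{\alpha+\beta})$.

In the opposite direction, add $t|B-sA|^2$ to $Q$ and let $t\to\infty$. For every trial field $A$ this gives

$$-\ln W\le\frac1{2g^2}\sum_p\xi_p|(dA)_p-2\pi w\Sigma_p|^2+\mathcal F(A),\qquad\mathcal F(A)\equiv-\ln\frac{\mathcal M(A)}{\mathcal M(0)} .\tag{10}$$

Below, $C$ denotes constants that may depend on $N,\xi,N_t,\nu,w$.

Jensen's inequality in the phases gives $\mathcal M(0)\ge C^{-L^3}$, while $\mathcal M(0)\langle e^{a\sum r^2}\rangle\le C^{L^3}$. By Jensen's inequality and translation invariance, $\langle r^2\rangle\le C$. Lemma 1(b) extends this bound to every external field and every partly cut lattice. Hence $|\partial\mathcal F/\partial A_e|\le C$, and cutting a link lowers $\mathcal F$ by an amount between $0$ and $C$.

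Cut the lattice into spatial cubes of side $m$, a power of two. Let $\mathcal M_m$ be the weight of one cube, and let $U_m$ be the corresponding free energy per spatial site. The ratio in (4) at finite $L$ lies between $U_m$ and $U_m+C/m$. So the limit (4) exists, and

$$U_m\le U\le U_m+C/m .\tag{11}$$

All these functions are $2\pi P$-periodic, vanish at $0$, and have a common Lipschitz constant.

A single time line with free phases has the weight

$$z(\theta)=\prod_{\alpha>0}\sum_{q\in\mathbb Z}z_q\,e^{iq\,\alpha\cdot\theta}.\tag{12}$$

Each $z_q$ is an integral of a product of Bessel functions $I_q(2\xi rr')$ and is therefore positive. It is the weight of monopole currents winding $q$ times. By Lemma 1, $U\ge U_m\ge-\ln[z(\theta)/z(0)]$, and this is strictly positive outside $2\pi P$.

## 3. Bounds on the deconfinement temperature

To prove 3) we give each root its own gauge field, as in the classical Weyl-symmetric formulation [15]. By (1), the Maxwell form of (2) is the restriction to $B^\alpha=\alpha\cdot B$ of

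$$\frac{2}{Ng^2}\sum_{\alpha>0}\sum_p\xi_p\big((dB^\alpha)_p-2\pi s\,(\alpha\cdot w)\Sigma_p\big)^2 .$$

This restriction is the limit of an infinite quadratic penalty. Removing it and unlocking the phases increases $W$. What remains is a product of SU(2) theories with coupling $g\sqrt{N/2}$, which proves (7).

Consequently both the static and the spatial $k$-string tensions are at least $k(N-k)$ times their SU(2) values at that coupling. In particular, the SU(N) theory confines at every temperature at which this SU(2) theory does.

To prove 4), regard each time line as one site. Neighbouring lines interact through a term of modulus at most $N(N-1)\Lambda^2/T$. For a static field $A$ with $A_0=0$ and $|\mathrm{Im}\,A|\le1$, the bound is at most doubled. If $c_0$ is large, the cluster expansion [16] gives

$$\ln\mathcal M(A)=\text{const}+\sum_X\Phi_X(A),\qquad\sum_{X\ni b}e^{|X|}\sup_A|\Phi_X(A)|\le1\quad\text{for every bond }b .$$

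The sum runs over connected sets $X$ of spatial bonds. Each $\Phi_X$ depends only on $A$ on $X$. It is analytic, even, gauge invariant and $2\pi P$-periodic.

For a static pair, choose the static field $A$ that minimizes the Maxwell term in (10). Then $F=dA-2\pi w\Sigma$ is the Coulomb field of the pair, plus a constant of order $R/L^3$. In three dimensions $\sum_pF_p^2\le C$ as $L\to\infty$, uniformly in $R$.

Surround each $X$ by a cube of side $2|X|$. The sets whose cube contains a quark contribute at most $C$ to $\mathcal F(A)$. Those with $|X|\ge L/8$ contribute $o(1)$.

In every other cube $\Sigma$ is closed, so it can be removed by a $2\pi P$-valued shift of $A$. In an axial gauge we then have $|A|\le C|X|\max|F|$, with the maximum taken over the cube. Evenness and Cauchy's estimate give

$$|\Phi_X(A)-\Phi_X(0)|\le C\,|X|^2\max|F|^2\,\sup|\Phi_X| .$$

Summing over $X$ yields $\mathcal F(A)\le C(1+\sum_pF_p^2)$. By (10) the static potential is bounded.

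The same expansion converges for every real $B$, uniformly in $B$. Global phase symmetry gives $\langle\phi_\alpha\rangle_B=0$, and hence $|\langle\bar\phi_\alpha(x)\phi_\alpha(y)\rangle_B|\le Ce^{-|\mathbf x-\mathbf y|}$. This bound survives multiplication by any $B$-dependent phase and averaging over $B$. It thus holds in every gauge fixed on $B$, and for the gauge-invariant order parameter of Kennedy and King [17]. This proves 4).

## 4. The spatial string tension

We compare the theory, by Lemma 1, with a three-dimensional model of block holonomies at very low temperature. The wall tension of that model is bounded first. Chessboard estimates were used for soliton masses in a similar way in Ref. [18].

### A wall model

On a torus of side $L'$, a power of two, let $\Theta_x\in\mathbb R^{N-1}$ have the action

$$H=\frac J2\sum_e|\nabla_e\Theta-2\pi s\,w\,t_e|^2+K\sum_xu(\Theta_x).\tag{13}$$

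Here $t_e=1$ on an $R'\times R'$ square of vertical links and $t_e=0$ elsewhere. The function $u\ge0$ is Lipschitz and $2\pi P$-periodic, with $u(0)=0$. Fix $\delta\in(0,1]$ and assume $u\ge u_0>0$ at distance at least $\delta$ from $2\pi P$. The constant mode is integrated over one period. Let $W'$ be the ratio of partition functions at $s=1$ and $s=0$.

Assign to a step from $\Theta$ to $\Theta'$ the cost

$$S(\Theta,\Theta')=\tfrac J2|\Theta-\Theta'|^2+\tfrac K2\,[u(\Theta)+u(\Theta')] .$$

A step costs nothing if both ends lie within $\delta$ of the same point of $2\pi P$. Let $\gamma$ be the infimum of the total cost of chains of steps from $0$ to $2\pi w$. Put $E_0=\min(J,Ku_0)$. Distinct points of $2\pi P$ are at least $2\pi$ apart, so $\gamma\ge E_0/2$ for $w\neq0$.

**Lemma 2.** There is a constant $C_N$, depending only on $N$, with the following property. If $0<\eta<1$ and

$$\eta E_0\ge C_N\ln\big(2+J+K\|\nabla u\|_\infty\big),\tag{14}$$

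then $\limsup_{L'\to\infty}W'\le\exp[-(1-\eta)\gamma R'^2]$.

*Proof.* Write $\Theta_x=\varphi_x+2\pi h_x$, with $h_x\in P$ and $\varphi_x$ in the Voronoi cell $D$ of $2\pi P$. Put $n=dh-swt$. Then $H=\sum_cE_c(\varphi,n)$, where each unit cube $c$ receives a quarter of its link terms and an eighth of its site terms.

Call a cube *bad* if $n\ne0$ on one of its edges or $|\varphi|>\delta$ at one of its vertices. A bad cube satisfies

$$E_c\ge b_NE_0\Big(1+\max_{e\subset c}|n_e|^2\Big),\tag{15}$$

with $b_N>0$ depending only on $N$. Indeed, $|d\varphi+2\pi n|\ge\pi|n|$ if both endpoints have $|\varphi|\le\delta$, or if $|n|$ is large. In the remaining cases $n$ is bounded and a site term is at least $Ku_0/8$.

Cubes sharing a vertex are called adjacent. For $s=1$ we have $dn\ne0$ along the boundary of the square, so a connected ring of cubes is bad. Let $\Gamma$ be the union of the bad component containing this ring and all bad components with at least $L'/4$ cubes. Let $n^\Gamma$ be the restriction of $n$ to the edges of $\Gamma$.

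On every other component $n$ is closed and supported in a small box, hence a gradient. So $n'=n-n^\Gamma$ is a configuration of the $s=0$ model, and it vanishes on $\Gamma$. It also follows that $n^\Gamma$ sums to $-w$ along each of the $R'^2$ vertical cycles through the square.

*Energy.* Call a vertical link *active* if $n\ne0$ on it or if an endpoint has $|\varphi|>\delta$. The four cubes around such a link lie in one bad component. Therefore $\sum_{c\in\Gamma}E_c$ is at least the sum of $S$ over the active links of $\Gamma$.

On one vertical cycle these links form runs whose ends have $|\varphi|\le\delta$. Joining the runs by steps of zero cost gives a chain from $0$ to $-2\pi w$, which costs at least $\gamma$. If a run fills the whole cycle, it costs at least $E_0L'/2$, which exceeds $\gamma$ for large $L'$. Thus

$$\sum_{c\in\Gamma}E_c\ge\gamma R'^2 .\tag{16}$$

Apply (16) to a fraction $1-\eta$ of this energy and (15) to the rest, and sum over $n^\Gamma$. This gives

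$$W'\le e^{-(1-\eta)\gamma R'^2}\sum_\Gamma\big(C'_Ne^{-\eta b_NE_0}\big)^{|\Gamma|}\Big\langle\prod_{c\in\Gamma}f_c\Big\rangle_{s=0},\qquad f_c=\mathbf 1[n=0\text{ on }c]\;e^{E_c}.$$

*Entropy.* Given the field on two opposite planes of sites, the two halves of the $s=0$ model are independent mirror images. The model is thus reflection positive. For the reflection-symmetric functions $f_c\ge0$, the chessboard estimate [19] states that

$$\Big\langle\prod_{c\in\Gamma}f_c\Big\rangle\le\Big\langle\prod_{\text{all }c}f_c\Big\rangle^{|\Gamma|/L'^3}=\big(|D|^{L'^3}/Z_0\big)^{|\Gamma|/L'^3},$$

where $Z_0$ is the partition function at $s=0$. Let $Y=2+J+K\|\nabla u\|_\infty$. Restricting $Z_0$ to $n=0$ and $|\varphi|\le1/Y$ bounds the right side by $(C''_NY^{N-1})^{|\Gamma|}$.

By (14), each cube of $\Gamma$ therefore carries a weight that can be made smaller than any absolute constant. The number of connected sets of $j$ cubes containing a given cube grows only exponentially in $j$. So the ring component contributes a factor at most 1. The large components contribute at most $\exp(L'^3e^{-L'/4})$, which tends to 1. ∎

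### Area law at all couplings

Let $Q$ be the Maxwell form, so that the exponent in (2) is $-Q/2$. Let $t$ mark the spatial links underlying $\Sigma$. Dropping the spatial plaquettes and applying Cauchy-Schwarz along the time direction gives

$$Q\ge\frac T{g^2}\,\|\nabla\theta-2\pi swt\|^2 .\tag{17}$$

Divide space into blocks $b$ of side $\ell$, a power of two, so that the surface lies between blocks. Let $\Theta_b$ be the block average of $\theta$, and let $t'$ mark the $(R/\ell)^2$ block links crossing the surface. The quantity $\nabla\Theta-2\pi swt'$ is the average of $\ell^3$ sums of $\nabla\theta-2\pi swt$ along straight paths of length $\ell$. Each link lies on $\ell$ such paths. By Cauchy-Schwarz,

$$\|\nabla\theta-2\pi swt\|^2\ge\ell\,\|\nabla\Theta-2\pi swt'\|^2 .\tag{18}$$

Now take $\ell=8^j$. Divide each block into $\ell$ cells of side $4^j$ and select one corner site of each cell. We claim that

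$$\sum_{\text{selected }\mathbf x\in b}|\theta(\mathbf x)-\Theta_b|^2\le64\,\|\nabla\theta\|_b^2 .\tag{19}$$

On a cube of side $k$, Poincaré's inequality reads $\sum|\theta-\bar\theta|^2\le k^2\|\nabla\theta\|^2$. The averages over the corner cubes of sides $2^i$ and $2^{i+1}$ in a cell thus differ by at most $2^{1-i/2}\|\nabla\theta\|_{\rm cell}$. Summing over $i$ shows that $\theta(\mathbf x)$ is within $7\|\nabla\theta\|_{\rm cell}$ of the cell average. This step uses that space is three-dimensional. The squared deviations of the cell averages from $\Theta_b$ add up to at most $4^{-3j}\ell^2\|\nabla\theta\|_b^2=\|\nabla\theta\|_b^2$. Minkowski's inequality now gives (19).

Use half of (17) for (18) and the other half for (19). Letting $\Theta$ be arbitrary only lowers the result, so

$$Q\ge\min_\Theta\Big\{\frac{\ell T}{2g^2}\|\nabla\Theta-2\pi swt'\|^2+\frac1\epsilon\sum_b\sum_{\text{selected }\mathbf x\in b}|\theta(\mathbf x)-\Theta_b|^2\Big\},\qquad\epsilon=\frac{128g^2}T .$$

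Replace $Q$ by this smaller form, unlock the phases, and cut all links outside the selected time lines. By Lemma 1, $W$ can only increase.

Minimizing over $\Theta$ is equivalent to integrating over $\Theta$, up to a constant independent of $B$ and $s$. Given $\Theta$, the selected holonomies are independent Gaussians of variance $\epsilon$. Integrating them out yields the model (13) with

$$J=\frac{\ell T}{2g^2},\qquad K=\ell,\qquad u(\Theta)=-\ln\frac{\mathbb E\,z(\Theta+\sqrt\epsilon\,\zeta)}{\mathbb E\,z(\sqrt\epsilon\,\zeta)},$$

where $\zeta$ is a standard Gaussian vector.

The function $u$ is smooth and does not depend on $\ell$. Gaussian averaging keeps the Fourier coefficients in (12) positive, so $u>0$ outside $2\pi P$. Take $\delta=1$ and $\eta=1/2$. The left side of (14) grows like $\ell$ and the right side like $\ln\ell$, so (14) holds for some finite $\ell$. Lemma 2 then gives

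$$\sigma_s(w)\ge\frac1{4\ell}\min\Big(\frac T{2g^2},u_0\Big)>0 .$$

This proves 1).

### The tension at weak dual coupling

*Lower bound.* Fix $\eta\in(0,1)$. By (11), choose $m$ with $U_m\ge U-\eta/2$. Choose $\delta\le1$ so that $U\le\eta$ within $\delta$ of $2\pi P$. Let $\ell$ be the power of two in $[g^{-1/4},2g^{-1/4})$, and cut the monopole fields into cubes of side $m$.

Let $\hat\Theta$ denote the link field equal to $\Theta/N_t$ on temporal links and to zero on spatial ones. In each block,

$$\min_\omega\|B-\hat\Theta_b-d\omega\|_b^2\le C\ell^4\|dB\|_b^2 ,\tag{20}$$

where $\omega$ runs over gauge transformations of the block. To see this, make the temporal links over one corner equal, and use an axial gauge in each time slice. Every link of $B-\hat\Theta_b$ is then a combination of $O(\ell)$ plaquettes, or an average of such combinations. Its square is at most $C\ell\|dB\|_b^2$, and there are $O(\ell^3)$ links.

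Use a fraction $1-\eta$ of $Q$ for (17) and (18), and the rest for (20). Then proceed as before. For gauge-invariant functions, the second form describes $B=\hat\Theta_b+\sqrt\epsilon\,\zeta$. The $\zeta_e$ are independent standard Gaussians, and $\epsilon=Cg^2\ell^4/\eta$ tends to zero with $g$. We arrive at (13) with

$$J=\frac{(1-\eta)\ell T}{g^2},\qquad K=\ell^3,\qquad u(\Theta)=-\frac1{m^3}\ln\frac{\mathbb E\,\mathcal M_m(\hat\Theta+\sqrt\epsilon\,\zeta)}{\mathbb E\,\mathcal M_m(\sqrt\epsilon\,\zeta)} .$$

Here $u\ge0$, because $\mathcal M_m$ has nonnegative Fourier coefficients. As $g\to0$, $u$ converges to $U_m$ uniformly, together with its gradient. For small $g$ we thus have $u\ge U-\eta$, and $u_0$ is bounded away from zero. Since $E_0$ is of order $\ell^3\gg\ln(1/g)$, condition (14) holds.

We next show that every step obeys

$$S(\Theta,\Theta')\ge\sqrt{JK}\int_{[\Theta,\Theta']}\sqrt{2(U-2\eta)_+}\;|d\theta| ,\tag{21}$$

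where the integral is along the straight segment. For steps of zero cost the integrand vanishes. Choose $\Delta>0$ so that $U$ varies by at most $\eta$ over distances up to $\Delta$. If $|\Theta-\Theta'|\le\Delta$, then $(U-2\eta)_+\le\min(u(\Theta),u(\Theta'))$ on the segment. In this case (21) follows from

$$S\ge|\Theta-\Theta'|\sqrt{JK\,[u(\Theta)+u(\Theta')]} .$$

For longer steps $S\ge\frac12J\Delta|\Theta-\Theta'|$. This suffices for small $g$, because $J/K\to\infty$.

Let $d_\eta(w)$ be the distance in (5) with $U$ replaced by $(U-2\eta)_+$. By (21), $\gamma\ge\sqrt{JK/T}\,d_\eta(w)$. Lemma 2 gives

$$\liminf_{g\to0}g\,\sigma_s(w)\ge(1-\eta)^{3/2}d_\eta(w).$$

It remains to check that $d_\eta\to d$ as $\eta\to0$. Outside balls of radius $\rho$ about $2\pi P$, the ratio of the two integrands tends to 1 uniformly. A nearly minimal path can be rerouted to cross each ball at most once, along a chord. It meets a bounded number of balls, since passing from one to another has a cost bounded below. The balls therefore contribute $O(\rho)$, and $\rho$ is arbitrary.

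*Upper bound.* Given $\eta>0$, there is a Lipschitz profile $f$ on an interval $[0,y_0]$, with $f(0)=2\pi w$ and $f(y_0)=0$, such that

$$\int_0^{y_0}\Big[\frac T2|f'|^2+U(f)\Big]dy\le d(w)+\eta .$$

It is obtained by traversing a nearly minimal polygon at speed $\sqrt{2(U+\eta')/T}$ with $\eta'$ small. This is the usual Bogomol'nyi construction.

In (10) take $A_0=f(gx_3)/N_t$ for $0\le x_1,x_2<R$ and $0\le x_3\le y_0/g$, and $A_0=0$ elsewhere. On the links underlying $\Sigma$, which lies at $\tau=0$, choose $A_3$ so that

$$A_3(\tau)-A_3(\tau+1)=2\pi w\,(\delta_{\tau,0}-1/N_t).$$

All other components vanish. This cancels the source term on the surface. The Maxwell term is then at most $(R^2/g)\int\frac T2|f'|^2dy+O(R)$.

To estimate $\mathcal F(A)$, cut the slab from its surroundings and into cubes of side $m$. This removes the links carrying $A_3$ and changes $\mathcal F$ by at most $CR^2(1+y_0/gm)+O(R)$. The exterior contributes nothing. Within each cube, $A_0$ is constant up to $O(gm)$. The Lipschitz bound on $\mathcal F$ and the inequality $U_m\le U$ give

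$$\limsup_{g\to0}g\,\sigma_s(w)\le d(w)+\eta+Cy_0/m .$$

Letting $m\to\infty$ and then $\eta\to0$ completes the proof of (5).

### Casimir scaling and closed forms

For free phases, (1) and Cauchy-Schwarz give

$$\sqrt{2U(\theta)}\,|d\theta|\ge\frac2{\sqrt N}\sum_{\alpha>0}\sqrt{U_*(\alpha\cdot\theta)}\;|\alpha\cdot d\theta| .$$

Along any path, $\alpha\cdot\theta$ sweeps $|\alpha\cdot w|$ periods. This proves the lower bound in (6).

Equality holds on a straight segment from $2\pi v$ to $2\pi(v+w_k)$ with $v\in P$. There $k(N-k)$ of the angles $\alpha\cdot\theta$ move together, and the others stay at zeros of $U_*$. By Weyl symmetry we may take $w$ dominant. It is then a sum of fundamental weights, on which $l$ is additive, so (6) follows. The straight path assumed in Ref. [7] is thus a minimizer. Locking the phases increases $U$, which completes the proof of 2).

For free phases and $V=m_\phi^2r^2$, the Gaussian determinant gives

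$$U_*(\vartheta)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\ln\Big[1+\frac{1-\cos\vartheta}{\cosh(E_k/T)-1}\Big],$$

where $2\xi^2[\cosh(E_k/\xi)-1]=m_\phi^2+4\sum_i\sin^2(k_i/2)$.

We take the continuum limit of this expression after $g\to0$. For light monopoles, $m_\phi/T\to0$, it becomes $U_*=T^3\vartheta^2(2\pi-\vartheta)^2/24\pi^2$. For heavy monopoles, with density $n$ per species and sign of charge, it approaches $2n(1-\cos\vartheta)$. The two limits are

$$g\,\sigma_s(w_k)\to\frac{4\pi^2}{3\sqrt{6N}}\,k(N-k)\,T^2,\qquad g\,\sigma_s(w_k)\simeq16\,k(N-k)\sqrt{\frac{nT}N}.$$

The first is the DGL counterpart of the one-loop 't Hooft tension [8]. The second has the form of the dilute-gas estimate [7]. Equations (5) and (6) contain both, and they also hold for dense, strongly interacting or condensed monopoles.

## 5. Summary and discussion

We have shown that winding around the time circle produces a nonperturbative effect in the DGL theory at every nonzero temperature. The winding vacua are degenerate, and the walls between them have a positive tension, which is the spatial string tension. Neither classical monopole fields nor a dilute gas had to be assumed. At weak dual coupling the tension is fixed by the free energy of the ungauged monopoles through (5). For free phases it is proportional to the same integer $l$ that labels the vacua of Ref. [4].

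This replaces the persistence proposed in Ref. [4] by a theorem, and it corrects what persists. For the potential used there, the lattice theory has neither a condensate nor a static string tension at sufficiently high temperature. The spatial string tension remains positive.

The results have limits. They concern the lattice DGL theory, not Yang-Mills theory itself. The bound in 1) is not uniform in the lattice spacing. Equation (5) is a limit at fixed cutoff, and we have no useful error estimate at the phenomenological value $g=2.3$. For the deconfinement temperature we obtain only the inequalities of Section 3, and the upper one depends on the cutoff. We do not determine $T_c$ in physical units or the order of the transition.

## References

[1] S. Mandelstam, Phys. Rep. **23**, 245 (1976); G. 't Hooft, Nucl. Phys. B **190**, 455 (1981).

[2] T. Suzuki, Prog. Theor. Phys. **80**, 929 (1988); S. Maedan and T. Suzuki, *ibid.* **81**, 229 (1989).

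[3] H. Monden, T. Suzuki and Y. Matsubara, Phys. Lett. B **294**, 100 (1992); H. Ichie, H. Suganuma and H. Toki, Phys. Rev. D **52**, 2944 (1995).

[4] R. Hofmann, hep-ph/0006163.

[5] G. S. Bali, J. Fingberg, U. M. Heller, F. Karsch and K. Schilling, Phys. Rev. Lett. **71**, 3059 (1993).

[6] S. Ejiri, Phys. Lett. B **376**, 163 (1996); M. N. Chernodub and V. I. Zakharov, hep-ph/0611228.

[7] P. Giovannangeli and C. P. Korthals Altes, Nucl. Phys. B **608**, 203 (2001); C. P. Korthals Altes and H. B. Meyer, hep-ph/0509018.

[8] T. Bhattacharya, A. Gocksch, C. P. Korthals Altes and R. D. Pisarski, Phys. Rev. Lett. **66**, 998 (1991); C. P. Korthals Altes, A. Kovner and M. Stephanov, Phys. Lett. B **469**, 205 (1999).

[9] J. Ludescher, J. Keller, F. Giacosa and R. Hofmann, arXiv:0812.1858.

[10] C. Borgs, Nucl. Phys. B **261**, 455 (1985).

[11] M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

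[12] T. S. Tomar, arXiv:2611.38488.

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C.-E. Pfister, *ibid.* **58**, 19 (1978).

[14] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. (N.Y.) **121**, 227 (1979).

[15] Y. Koma and H. Toki, hep-ph/0004177; Y. Koma, hep-ph/0208066.

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[17] T. Kennedy and C. King, Commun. Math. Phys. **104**, 327 (1986).

[18] J. Bellissard, J. Fröhlich and B. Gidas, Commun. Math. Phys. **60**, 37 (1978).

[19] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
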